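\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\title{Cousin's lemma beyond the Borel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate,1]{label={(\roman*)}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\PCA}{\Pi^1_1\text{-}\mathsf{CA}_0}
\newcommand{\PPCA}{\Pi^1_2\text{-}\mathsf{CA}_0}
\newcommand{\DCA}{\Delta^1_2\text{-}\mathsf{CA}_0}
\newcommand{\SAC}{\Sigma^1_2\text{-}\mathsf{AC}_0}
\newcommand{\PCAo}{\Pi^1_1\text{-}\mathsf{CA}_0^\omega}
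\newcommand{\QFAC}{\mathsf{QF}\text{-}\mathsf{AC}}
\newcommand{\BM}{\beta(\Delta^1_2)}
\newcommand{\CL}{\mathsf{CL}}
\newcommand{\ID}{\mathsf{ID}}
\newcommand{\HBU}{\mathsf{HBU}}
\newcommand{\ENC}{\mathsf{ENC}^\omega}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
Cousin's lemma for Borel gauges has the strength of $\ATR$. We find its exact strength for larger classes, measuring a gauge by the complexity of the relation between a point and the radii allowed at it. Over $\RCA$, Cousin's lemma is equivalent:
\begin{enumerate}
\item for unions of an analytic and a coanalytic set, to $\PCA$;
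\item for differences of analytic sets, to the statement that every set lies in a countable coded $\beta$-model of $\DCA$;
\item for $\Delta^1_2$ sets, to $\PPCA$.
\end{enumerate}
We also determine the second-order consequences of the lemma for arbitrary gauges in the presence of the Suslin functional. They are axiomatised by a scheme of non-monotone inductive definitions, and fall strictly short of $\PPCA$.
\end{abstract}

\maketitle

\section{Introduction}

The Henstock--Kurzweil integral is obtained from Riemann's by letting the permitted width of an interval in a tagged partition depend on its tag. The widths are prescribed by a \emph{gauge}, a function $\delta\colon[0,1]\to\R^+$. For the definition to have content, every gauge must admit a partition which obeys it. This is \emph{Cousin's lemma} \cite{Cousin}. In the form we use, it says that finitely many of the intervals $(x-\delta(x),x+\delta(x))$ cover $[0,1]$.

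Normann and Sanders \cite{NS1,NS2} studied the lemma for arbitrary gauges in higher-order arithmetic, under the name $\HBU$. Barrett, Downey and Greenberg \cite{BDG} studied it in second-order arithmetic, where gauges have to be coded. They obtained equivalences with $\WKL$ for continuous gauges and with $\ACA$ for Baire class~1 gauges. They derived $\ATR$ from the Baire class~2 case, proved the Borel case in $\ATR+\Delta^1_2$-induction, and asked whether the induction can be dropped.

Recently Sanders and Taranovsky \cite{ST} showed that $\ATR$ is equivalent to numerical choice for $\Pi^1_1$ formulas. They showed that the higher-order form $\ENC$ of this principle is conservative over $\ATR$, and connected it with Cousin's lemma. Removing the induction is a short step from their work, so we regard the level of $\ATR$ as understood. Our subject is what lies above it.

\medskip

We present a gauge by a formula $\vphi(x,k)$, saying that the radius $2^{-k}$ is allowed at~$x$. We write $\CL(\Gamma)$ for Cousin's lemma for formulas in a class~$\Gamma$ (Definition~\ref{def:gauge}). Besides the familiar classes we use two others. The class $\cD$ describes countable unions of differences of analytic sets, and includes all Boolean combinations of $\Sigma^1_1$ formulas. The class $\cS$ is the closure of the arithmetical formulas under first-order logic and the well-foundedness quantifier.

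Let $\BM$ be $\ACA$ together with the statement that every set belongs to a countable coded $\beta$-model of $\DCA$. Let $\ID(\cS)$ say that every inductive definition given by a formula of~$\cS$, monotone or not, can be iterated to a fixed point (Definition~\ref{def:ID}).

\begin{theorem}\label{thm:main}
Over $\RCA$:
\begin{enumerate}
\item $\CL(\Sigma^1_1)$ and $\CL(\Pi^1_1)$ are each equivalent to $\ATR$;
\item $\CL(\Sigma^1_1\vee\Pi^1_1)$ is equivalent to $\PCA$;
\item $\CL(\Sigma^1_1\wedge\Pi^1_1)$ and $\CL(\cD)$ are each equivalent to $\BM$;
\item $\CL(\cS)$ is equivalent to $\PCA+\ID(\cS)$;
\item $\CL(\Delta^1_2)$ and $\CL(\Sigma^1_2)$ are each equivalent to $\PPCA$.
\end{enumerate}
\end{theorem}

Item (i) covers Borel gauges without extra induction. In view of \cite{ST} we do not claim it as new. Items (i)--(iii) together settle every finite level of the difference hierarchy over the analytic sets. The main work is in~(iii): replacing a union by an intersection takes Cousin's lemma from $\PCA$ to a principle which proves the consistency of $\DCA$.

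We then drop definability altogether. Let $\PCAo$ be Kohlenbach's base theory \cite{Koh} with the Suslin functional. Adding $\ENC$ to it yields $\PPCA$ \cite[\S2.2]{ST}. Adding Cousin's lemma does not.

\begin{theorem}\label{thm:higher}
The second-order consequences of $\PCAo+\HBU$ are exactly the theorems of $\PCA+\ID(\cS)$. Those of $\PCAo+\QFAC^{0,1}+\HBU$ are exactly the theorems of $\SAC+\ID(\cS)$. Both theories are strictly weaker than $\PPCA$.
\end{theorem}

In particular, $\HBU$ does not imply $\ENC$, even over $\PCAo+\QFAC^{0,1}$.

\medskip

Several ideas are borrowed. All our reversals use the device, found in \cite{BDG,NS2}, of letting a gauge point to a mistake in a proposed solution. Item~(iv) is a reverse-mathematical counterpart of Normann's theorem that a realiser of $\HBU$ and the Suslin functional together compute non-monotone induction (see~\cite{Nor}). Item~(v) is close to the known equivalence of $\PPCA$ with $\Sigma^1_2$-separation \cite[VII.6.14]{Sim}. Other debts are noted where they occur.

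Theorem~\ref{thm:main} does not require the set of allowed radii to be closed downwards. If this is required, our reversals in (ii)--(v) need some induction (Remark~\ref{rmk:monotone}). We leave open whether that can be avoided. The issue does not arise in Theorem~\ref{thm:higher}.

\section{Gauges and covers}

We use the following facts from \cite{Sim}.
\begin{itemize}
\item In $\ACA$, each $\Pi^1_1$ formula $\pi(x,j)$ is equivalent to the well-foundedness of a nonempty tree $T_{x,j}\subseteq\w^{<\w}$. Whether $t\in T_{x,j}$ is computable from $t$, $j$, $x\rest|t|$ and the parameters. No $\Sigma^1_1$ formula defines the class of well-orders, and the set of indices of $X$-computable well-orders is not $\Sigma^1_1(X)$ (\S\S V.1, VIII.3).
\item $\ATR$ proves the comparability of well-orders and $\Sigma^1_1$-choice. Hence it proves $\Delta^1_1$-comprehension, and the closure of $\Sigma^1_1$ and $\Pi^1_1$ under number quantifiers (\S\S V.2, V.8).
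\item $\PCA$ proves Kond\^o's theorem: every $\Pi^1_1$ relation has a $\Pi^1_1$ uniformisation (\S VI.2). Over $\ACA$, it is equivalent to every set belonging to a countable coded $\beta$-model. A Turing ideal closed under the hyperjump is a $\beta$-model (\S\S VII.1, VII.2).
\item $\DCA$ is equivalent to $\SAC$, and $\PPCA$ proves that there is a countable coded $\beta_2$-model (\S\S VII.6, VII.7).
\end{itemize}

We give Cantor space the metric $d(x,y)=2^{-n}$, where $n$ is the first position at which $x$ and~$y$ differ. So the open ball $B(x,2^{-k})$ consists of the extensions of $x\rest(k+1)$. Using a bijective pairing function, we also view $x\in2^\w$ as a subset of $\N\times\N$, with columns $x^{[a]}$.

\begin{definition}\label{def:gauge}
Let $X$ be $[0,1]$ or $2^\w$. A \emph{$\Gamma$-gauge} on~$X$ is a formula $\vphi(x,k)$ in~$\Gamma$, possibly with parameters, which respects equality of points and satisfies $(\forall x\in X)(\exists k)\,\vphi(x,k)$. A \emph{fine cover} is a finite sequence of pairs $(x_i,k_i)$, each satisfying~$\vphi$, with $X=\bigcup_iB(x_i,2^{-k_i})$. The scheme $\CL(\Gamma)$ says that every $\Gamma$-gauge on $[0,1]$ has a fine cover.
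\end{definition}

A function $\delta$ gives the gauge ``$2^{-k}<\delta(x)$'', whose fine covers are $\delta$-fine covers in the sense of \cite{BDG}.

The classes $\Sigma^1_1\vee\Pi^1_1$, $\Sigma^1_1\wedge\Pi^1_1$ and $\cD$ consist of the formulas $\alpha\vee\pi$, $\alpha\wedge\pi$ and $(\exists m)(\alpha\wedge\pi)$, where $\alpha$ is $\Sigma^1_1$ and $\pi$ is $\Pi^1_1$. A $\Delta^1_2$-gauge is a $\Sigma^1_2$-gauge assumed equivalent to a $\Pi^1_2$ formula.

The class $\cS$ is the least class which contains the arithmetical formulas and is closed under connectives, number quantifiers, and passing from $\psi(s,t)$ to ``the relation defined by~$\psi$ has no infinite descending sequence''. Here $\psi$ may have further free variables. Over $\ACA$, $\cS$ includes $\Sigma^1_1$ and $\Pi^1_1$.

From now on $\Gamma$ is one of the classes in Theorem~\ref{thm:main}. Each contains the arithmetical formulas. Each is closed under conjunction and disjunction with them, and under substitution of arithmetically defined sets.

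\begin{lemma}[$\RCA$]\label{lem:toATR}
$\CL(\Gamma)$ implies $\ATR$.
\end{lemma}

\begin{proof}
If $\delta$ is a coded Baire class~2 function then ``$2^{-k}<\delta(x)$'' is arithmetical. So $\CL(\Gamma)$ implies Cousin's lemma for Baire class~2 functions, which implies $\ATR$ by \cite{BDG}.
\end{proof}

\begin{lemma}[$\ACA$]\label{lem:Cantor}
$\CL(\Gamma)$ is equivalent to its version for $2^\w$.
\end{lemma}

\begin{proof}
The map $\rho(x)=\sum x(n)2^{-n-1}$ sends $2^\w$ onto $[0,1]$, and sends $B(x,2^{-k})$ into $B(\rho(x),2^{-k})$. So if $\vphi$ is a gauge on $[0,1]$, then $\rho$ carries a fine cover for $\vphi(\rho(x),k)$ to a fine cover for~$\vphi$.

Conversely, let $\vphi$ be a gauge on $2^\w$. Let $\iota(x)=\sum2x(n)3^{-n-1}$, with range~$C$. Allow the radius $2^{-j}$ at $z\in[0,1]$ if either $2^{-j}\le d(z,C)$, or $z\in C$, $j=2k+2$ and $\vphi(\iota^{-1}(z),k)$. This is a $\Gamma$-gauge. In a fine cover, the balls centred outside~$C$ miss~$C$. Also, $|\iota(x)-\iota(y)|<4^{-k-1}$ implies $y\in B(x,2^{-k})$. So the remaining balls give a fine cover for~$\vphi$.
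\end{proof}

We therefore work in Cantor space from now on.

\begin{lemma}[$\ACA$]\label{lem:D}
$\CL(\Sigma^1_1\wedge\Pi^1_1)$ implies $\CL(\cD)$.
\end{lemma}

\begin{proof}
Given a gauge $(\exists m)\,\psi(x,k,m)$, let $\vphi(x,\seq{k,m})$ be $\psi(x,k,m)$. Since $\seq{k,m}\ge k$, a fine cover for~$\vphi$ yields one for the given gauge.
\end{proof}

Call a formula $\eps(x,k)$ \emph{coherent} if $\eps(x,k)$ and $\eps(y,k)$ together imply $x(k)=y(k)$. The typical example is ``$x$ is wrong at position~$k$''.

\begin{lemma}[$\ACA$]\label{lem:coherent}
Assume $\CL(\Gamma)$. If $\eps\in\Gamma$ is coherent, then there is an $x$ such that $\eps(x,k)$ holds for no~$k$.
\end{lemma}

\begin{proof}
Otherwise $\eps$ is a gauge, and has a fine cover $(x_i,k_i)$. By coherence we can define $y(k_i)=1-x_i(k_i)$ for all~$i$, and $y(k)=0$ elsewhere. Then $y$ is not covered.
\end{proof}

\begin{remark}\label{rmk:monotone}
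Gauges arising from functions are \emph{monotone}: $\vphi(x,k)$ implies $\vphi(x,k+1)$. Our proofs of Cousin's lemma include this case. For the reversals, one can replace $\vphi$ by the monotone gauge $(\exists j\le k)\,\vphi(x,j)$. From a fine cover $(x_i,k_i)$ for the latter one must then choose finitely many $j_i\le k_i$ with $\vphi(x_i,j_i)$.

For $\Sigma^1_1\vee\Pi^1_1$ this takes bounded $\Sigma^1_1$-comprehension, which follows from $\Sigma^1_1$-induction. Once $\PCA$ has been derived, the choice is available for $\cD$ and~$\cS$ as well. For $\Delta^1_2$ and $\Sigma^1_2$ it follows from $\Sigma^1_2$-induction. So with this much induction in the base theory, the equivalences for these five classes hold for monotone gauges too.
\end{remark}

\section{Analytic and coanalytic gauges}

Let $T\subseteq\w^{<\w}$ be a tree, $t\in\w^{<\w}$, and $W$ a nonempty well-order. A \emph{$W$-ranking of~$T$ above~$t$} is a function $g\colon\w^{<\w}\to W$ such that $g(s\conc i)<_Wg(s)$ whenever $s\succeq t$ and $s\conc i\in T$. We write $\rk(T,t)<W$ if there is one, and omit~$t$ when it is the root. This relation is $\Sigma^1_1$, and persists when $W$ is embedded in a larger well-order. The Kleene--Brouwer order shows that $T$ is well-founded if and only if $\rk(T)<W$ for some~$W$.

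For a linear order~$L$, an \emph{$L$-hierarchy for~$T$} is a family $\seq{R_a:a\in L}$ of subsets of $\w^{<\w}$ such that $s\in R_a$ if and only if every child of~$s$ in~$T$ lies in some $R_b$ with $b<_La$. In $\ATR$ there is exactly one along each well-order.

\begin{lemma}[$\ATR$]\label{lem:rank}
$\rk(T,t)<W$ if and only if $t$ lies in some set of the $W$-hierarchy for~$T$. Consequently:
\begin{enumerate}
\item[(a)] for well-orders $W$, the relation $\rk(T,t)<W$ is also $\Pi^1_1$;
\item[(b)] if $\rk(T,t\conc i)<W$ for all~$i$, then $\rk(T,t)<W+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a ranking~$g$, transfinite induction shows that $s\in R_{g(s)}$ for all $s\succeq t$. Conversely, if $t$ lies in some $R_a$, then so does each extension of~$t$ in~$T$, by induction on length. Let $g(s)$ be the least~$a$ with $s\in R_a$, or a default value if there is none. This is a ranking above~$t$. Now (a) follows from the uniqueness of the hierarchy, and (b) from its definition.
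\end{proof}

The next lemma is a form of $\Sigma^1_1$ bounding. It contains the numerical choice principle of \cite{ST}.

\begin{lemma}[$\ATR$]\label{lem:bounding}
Let $\alpha(x)$ be $\Sigma^1_1$, and let $\pi(x,j)$ be $\Pi^1_1$ with trees $T_{x,j}$. Suppose that $\alpha(x)$ implies $(\exists j)\,\pi(x,j)$. Then there is a well-order~$W$ such that $\alpha(x)$ implies $(\exists j)\,\rk(T_{x,j})<W$.
\end{lemma}

\begin{proof}
Let $\theta(L)$ say that $L$ is a linear order and that, for some $x$ satisfying~$\alpha$, every $T_{x,j}$ has an $L$-hierarchy none of whose sets contains the root. This is $\Sigma^1_1$.

Suppose that $x$ witnesses $\theta(L)$ and that $a_0>_La_1>_L\cdots$. Choose $j$ with $T_{x,j}$ well-founded. Any $s\notin R_{a_n}$ has a child in $T_{x,j}$ outside $R_{a_{n+1}}$. Starting from the root we obtain a path, which is impossible.

So $\theta$ holds only of well-orders. It therefore fails for some well-order~$W$, which we may lengthen to be nonempty. Now apply Lemma~\ref{lem:rank}.
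\end{proof}

\begin{proposition}[$\ATR$]\label{prop:analytic}
Let $\vphi$ be $\Sigma^1_1$. If the balls $B(x,2^{-k})$ with $\vphi(x,k)$ cover $2^\w$, then $\vphi$ has a fine cover.
\end{proposition}

\begin{proof}
Call a string \emph{good} if it extends $x\rest(k+1)$ for some $x$ and~$k$ satisfying~$\vphi$. This is $\Sigma^1_1$. If all strings of some length are good, then $\Sigma^1_1$-choice gives a fine cover.

Otherwise, for each~$n$ there is a string~$\s$ of length~$n$ which is not good. This is a $\Pi^1_1$ property of $(n,\s)$; let $T_{n,\s}$ be its trees. By Lemma~\ref{lem:bounding} there is a~$W$ such that for each~$n$ some $\s$ has $\rk(T_{n,\s})<W$. The set of such pairs $(n,\s)$ exists by Lemma~\ref{lem:rank}(a). The initial segments of these strings form an infinite binary tree containing no good string. A path through it is not covered, a contradiction.
\end{proof}

This gives $\CL(\Sigma^1_1)$. If $\pi$ is a $\Pi^1_1$-gauge, Lemma~\ref{lem:bounding} gives a $\Sigma^1_1$-gauge $\rk(T_{x,k})<W$ which implies~$\pi$, so $\CL(\Pi^1_1)$ holds as well. With Lemma~\ref{lem:toATR}, this proves Theorem~\ref{thm:main}(i). Borel gauges are included, since in $\ATR$ the relation $2^{-k}<\delta(x)$ is $\Sigma^1_1$ for Borel~$\delta$.

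\begin{theorem}[$\RCA$]\label{thm:union}
$\CL(\Sigma^1_1\vee\Pi^1_1)$ is equivalent to $\PCA$.
\end{theorem}

\begin{proof}
Assume $\PCA$, and let $\alpha\vee\pi$ be a gauge. The set $G=\{x\rest(k+1):\alpha(x,k)\}$ exists. If $x$ has no initial segment in~$G$ then $\pi(x,k)$ holds for some~$k$. By Lemma~\ref{lem:bounding} there is a~$W$ such that every such~$x$ satisfies $\rk(T_{x,k})<W$ for some~$k$. The $\Sigma^1_1$ formula ``$\alpha(x,k)$ or $\rk(T_{x,k})<W$'' implies $\alpha\vee\pi$, and its balls cover $2^\w$. Apply Proposition~\ref{prop:analytic}.

Conversely, by Lemma~\ref{lem:toATR} we may work in $\ATR$. If $A(k)$ is $\Sigma^1_1$, the formula
\[
(x(k)=0\wedge A(k))\vee(x(k)=1\wedge\neg A(k))
\]
is coherent. Lemma~\ref{lem:coherent} gives the characteristic function of~$A$.
\end{proof}

\section{Differences of analytic sets}

In this section we show that $\CL(\Sigma^1_1\wedge\Pi^1_1)$ is equivalent to $\BM$. Recall that $\BM$ implies $\PCA$, and that the models it provides satisfy $\SAC$.

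Given such a model~$M$, we will show that the balls with centres in~$M$ already cover. If they did not, we would find an uncovered point~$x$ whose relevant ranks are all bounded by well-orders in~$M$. The ball at~$x$ would then reflect into~$M$. The construction of~$x$ is modelled on Sacks' theorem that every countable admissible ordinal above~$\w$ has the form $\w_1^x$ \cite{Sacks}, and on its proof by Friedman and Jensen \cite{FJ}.

\begin{lemma}[$\ATR$]\label{lem:basis}
Let $M$ be a countable coded $\beta$-model of $\SAC$. Let $G\subseteq2^{<\w}$ be $\Sigma^1_2$-definable over~$M$, and suppose that no finite subset of~$G$ covers $2^\w$. Let $T_{x,e}$ be the trees of a $\Pi^1_1$ formula with parameters in~$M$. Then there is an $x\in2^\w$ such that:
\begin{enumerate}
\item $x$ has no initial segment in~$G$;
\item whenever $T_{x,e}$ is well-founded, $\rk(T_{x,e})<V$ for some well-order $V\in M$.
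\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{test} is a pair $(W,E)\in M$, where $W$ is a nonempty well-order and $E\subseteq G$. A \emph{condition} is an element~$p$ of~$M$ which codes a binary string~$\s$ and assigns a requirement to each of finitely many numbers~$e$. A requirement is either
\begin{itemize}
\item \emph{large}: a node $t\in\w^{<\w}$; or
\item \emph{small}: a nonempty well-order~$V$ and a finite partial function~$h$ from $\w^{<\w}$ to~$V$.
\end{itemize}
A point $y$ \emph{meets $p$ at $(W,E)$} if:
\begin{itemize}
\item $y$ extends~$\s$ and has no initial segment in~$E$;
\item if $e$ has the large requirement~$t$, then $\rk(T_{y,e},t)<W$ fails;
\item if $e$ has the small requirement $(V,h)$, then $h$ extends to a $V$-ranking of $T_{y,e}$.
\end{itemize}
A test \emph{refutes}~$p$ if no point meets $p$ at it. This persists when $W$ and~$E$ are enlarged. A condition is \emph{consistent} if no test refutes it.

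By Lemma~\ref{lem:rank}(a), refutation by a given test is $\Pi^1_1$, and so is absolute to~$M$. Since $M$ satisfies $\SAC$, the statement ``$E\subseteq G$'' is $\Sigma^1_2$ over~$M$. Hence so is ``$(W,E)$ is a test refuting~$p$''. In particular, consistency is arithmetical in the code of~$M$. Moreover:
\begin{itemize}
\item[($*$)] if $\seq{p_i}\in M$ is a sequence of inconsistent conditions, then a single test refutes them all.
\end{itemize}
Indeed, choose refuting tests $(W_i,E_i)$ by $\SAC$ in~$M$, and take $(\sum_iW_i,\bigcup_iE_i)$.

The empty condition is consistent, by weak K\"onig's lemma and the hypothesis on~$G$. We claim that a consistent condition~$p$ can be changed in each of the following ways while remaining consistent.

\smallskip
(1) \emph{Lengthen $\s$ by one bit.} A test refuting both options refutes~$p$. So by ($*$) one option is consistent.

(2) \emph{In a small requirement $(V,h)$, add a given node to the domain of~$h$.} The options are indexed by~$V$, and again a test refuting all of them refutes~$p$.

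(3) \emph{Replace a large requirement $t$ by some $t\conc i$.} If $(W,E)$ refutes all the options, then $(W+1,E)$ refutes~$p$, by Lemma~\ref{lem:rank}(b).

(4) \emph{Assign a requirement to a given new~$e$.} Try the large requirement consisting of the root. If a test $(V,E_0)$ refutes the result, use the small requirement $(V,\varnothing)$ instead. Suppose that $(W,E)$ refutes this as well. A point~$y$ meeting $p$ at $(V+W,E_0\cup E)$ would meet the second option at $(W,E)$ if $\rk(T_{y,e})<V$, and the first at $(V,E_0)$ if not. So $p$ is refuted, a contradiction.
\smallskip

Now build a sequence of consistent conditions, attending to each~$e$ infinitely often. Use (4) the first time. After that use (3), or use (2) for the least node not yet in the domain. Apply (1) after every step. Always take the condition with the least index in~$M$, so that the recursion is arithmetical. Let $x$ be the union of the strings.

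If $\tau\prec x$ were in~$G$, the test $(1,\{\tau\})$ would refute one of our conditions. This gives~(i).

For (ii), note that each of our conditions is met by some~$y$ at $(1,\varnothing)$. For late conditions, $y$ agrees with~$x$ on a long initial segment, so $T_{y,e}$ and $T_{x,e}$ agree on any given nodes. If $e$ has the large requirement~$t$, then $\rk(T_{y,e},t)<1$ fails, so $t\in T_{y,e}$. Thus the large requirements for~$e$ form a path through $T_{x,e}$. If instead $e$ has small requirements $(V,h)$, then the union of the functions~$h$ is total. Each inequality needed for it to be a $V$-ranking of $T_{x,e}$ involves just two nodes, and so is witnessed by a late condition.
\end{proof}

\begin{proposition}[$\BM$]\label{prop:difference}
$\CL(\Sigma^1_1\wedge\Pi^1_1)$ holds.
\end{proposition}

\begin{proof}
Let $\vphi=\alpha\wedge\pi$ be a gauge, and let $T_{x,k}$ be the trees of~$\pi$. Let $M$ be a countable coded $\beta$-model of $\SAC$ containing the parameters. Since $\vphi$ is absolute to~$M$, the set
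\[
G=\{y\rest(k+1):y\in M\text{ and }\vphi(y,k)\}
\]
is $\Sigma^1_2$ over~$M$. If a finite subset of~$G$ covers $2^\w$, then choosing centres of least index in~$M$ gives a fine cover.

Otherwise take $x$ from Lemma~\ref{lem:basis}, and $k$ with $\vphi(x,k)$. Then $\rk(T_{x,k})<V$ for some well-order $V\in M$. The statement
\[
(\exists y\succ x\rest(k+1))\,\big(\alpha(y,k)\wedge\rk(T_{y,k})<V\big)
\]
is true and $\Sigma^1_1$, with parameters in~$M$. So it has a witness $y\in M$. Then $\vphi(y,k)$ holds and $x\rest(k+1)\in G$, contrary to the choice of~$x$.
\end{proof}

We turn to the reversal.

\begin{theorem}[$\RCA$]\label{thm:difference}
$\CL(\Sigma^1_1\wedge\Pi^1_1)$ implies $\BM$.
\end{theorem}

The plan is to iterate the hyperjump, giving each stage a numerical name. As in the theory of non-monotone induction \cite{RA}, a limit stage is named by something which happens there for the only time. Here that is the failure of an instance of choice. If there is no $\beta$-model of $\SAC$, the names never run out. Cousin's lemma then gives an~$x$ which lists the stages correctly along all $x$-computable well-orders. By $\Sigma^1_1$ bounding, these stages form a model of $\SAC$ after all.

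\begin{proof}
By Lemmas~\ref{lem:toATR} and~\ref{lem:D} and Theorem~\ref{thm:union}, we have $\CL(\cD)$ and $\PCA$. Suppose that no countable coded $\beta$-model of $\SAC$ contains~$Z$.

For $P\subseteq\N\times\N$, let $J(P)$ be the hyperjump of $Z\oplus P$, taken as a complete $\Sigma^1_1(Z\oplus P)$ set. Let $M(P)$ be the coded $\w$-model consisting of the sets computable from $Z\oplus P^{[a]}$ for some~$a$.

Fix a universal $\Pi^1_1$ formula $\pi_e(n,Y,H)$. A \emph{choice sequence} for $(e,H)$ is a sequence $\seq{Y_n}$ with $\pi_e(n,Y_n,H)$ for all~$n$. A \emph{defect} of~$P$ is a pair $(b,e)$ such that $P^{[b]}\ne\varnothing$ and $M(P)$ satisfies
\[
\text{``}(\forall n)(\exists Y)\,\pi_e(n,Y,P^{[b]})\text{, but $(e,P^{[b]})$ has no choice sequence''.}
\]
Being a defect is arithmetical in $Z\oplus P$. Call $P$ \emph{closed} if for any two columns of~$P$, some column computes the hyperjump of their join with~$Z$. We need two observations.
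\begin{itemize}
\item[(A)] If $P$ is closed, then $M(P)$ is a $\beta$-model and $P$ has a defect.
\end{itemize}
Indeed, $M(P)$ is a Turing ideal which contains~$Z$ and is closed under the hyperjump. So it is a $\beta$-model, and it fails $\SAC$. By pairing, choice fails in it for a $\Pi^1_1$ formula. The parameters of this formula are computable from one nonempty column, and the reductions can be absorbed into the index~$e$.
\begin{itemize}
\item[(B)] If $H\in M(P)$ and for each~$n$ some $Y\in M(P)$ satisfies $\pi_e(n,Y,H)$, then $J(P)$ computes a choice sequence for $(e,H)$.
\end{itemize}
Indeed, the relation ``the $i$th set of $M(P)$ is a witness for~$n$'' is $\Pi^1_1(Z\oplus P)$, so $J(P)$ can search for witnesses.

\medskip

A \emph{run} along a well-order~$W$ is a sequence $\seq{a_w,H_w:w\in W}$ satisfying the following, where $P_w=\bigcup_{v<w}\{a_v\}\times H_v$.
\begin{itemize}
\item[(R1)] If $w$ is least then $a_w=\seq{0}$. If $w$ is the successor of~$v$ then $a_w=\seq{1,a_v}$. If $w$ is a limit then $a_w=\seq{2,b,e}$ for the least defect $(b,e)$ of~$P_w$, or $a_w=\seq{0}$ if there is no defect.
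\item[(R2)] $H_w=J(P_w)$.
\end{itemize}
We call $a_w$ the \emph{name} of the stage~$w$.

\smallskip
\emph{The names in a run are distinct.} If not, let $w$ be least such that $a_w=a_v$ for some $v<w$. For $u\le w$, the nonempty columns of~$P_u$ are the sets $H_{u'}$ with $u'<u$. So $P_u$ is closed whenever $u\le w$ is a limit, and (A) shows that $a_w\ne\seq0$. If $v$ and~$w$ are successors then their predecessors share a name, contrary to the choice of~$w$.

So both are limits, and $P_v$ and $P_w$ share a defect $(b,e)$. They have the same $b$th column~$H$. As $M(P_v)$ is a $\beta$-model, (B) shows that $H_v$ computes a choice sequence for $(e,H)$. This sequence lies in the $\beta$-model $M(P_w)$, so $(b,e)$ is not a defect of~$P_w$. This is a contradiction.

\smallskip
Given two runs, one of the underlying orders is isomorphic to an initial segment of the other. By transfinite induction the runs agree under this isomorphism. Hence, if a name~$a$ occurs in some run, the set attached to it is the same in all runs. Call this set $H(a)$.

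\medskip

For $x\in2^\w$, the \emph{attempt} of~$x$ along~$W$ is the sequence defined by (R1) and by $H_w=x^{[a_w]}$ in place of (R2). This is an arithmetical transfinite recursion, so the attempt exists and is unique. Say that it is \emph{correct at}~$w$ if $H_w=J(P_w)$.

Let $W_i$ be the $i$th $(x\oplus Z)$-computable relation. Let $\eps(x,\seq{a,k})$ say that there are $i$ and~$w$ such that $W_i$ is a well-order, $w\in W_i$, and the attempt of~$x$ along~$W_i$ satisfies:
\begin{itemize}
\item it is correct at every $v<w$;
\item $a_w=a$, and $x(\seq{a,k})\ne J(P_w)(k)$.
\end{itemize}

\emph{The formula $\eps$ is in~$\cD$.} Correctness below~$w$ consists of the inclusions $H_v\subseteq J(P_v)$, which are $\Sigma^1_1$, and the reverse inclusions, which are $\Pi^1_1$. The final inequality says that $x(\seq{a,k})=0$ implies $k\in J(P_w)$, and that $x(\seq{a,k})=1$ implies $k\notin J(P_w)$. So the two conditions amount to a $\Sigma^1_1$ property and a $\Pi^1_1$ property of the attempt. Since the attempt is unique, we may assert the first of some attempt and the second of all attempts. Finally, being a well-order is $\Pi^1_1$.

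\emph{The formula $\eps$ is coherent.} If $\eps(x,\seq{a,k})$ holds, then the attempt below~$w$, followed by $(a,J(P_w))$, is a run. So $x(\seq{a,k})=1-H(a)(k)$.

\medskip

By Lemma~\ref{lem:coherent}, fix an~$x$ satisfying no instance of~$\eps$. For each well-order~$W_i$, the set of stages at which the attempt of~$x$ is incorrect exists by $\PCA$, and has no least element. So all these attempts are runs.

The set $N$ of names occurring in them is $\Pi^1_1$, so we can form $P=\bigcup_{a\in N}\{a\}\times x^{[a]}$. Any two names in~$N$ occur in a common run along some~$W_i$, and $W_i+1$ also has an $(x\oplus Z)$-computable copy. So $P$ is closed. By (A), $M(P)$ is a $\beta$-model and $P$ has a defect $(b,e)$. Let $H=x^{[b]}$.

Say that $i$ \emph{serves}~$n$ if $W_i$ is a well-order and some set in the attempt along~$W_i$ computes a~$Y$ with $\pi_e(n,Y,H)$. This relation is $\Pi^1_1(x\oplus Z)$, and every~$n$ is served by some~$i$. Consider the following property of~$j$:
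\begin{center}
$W_j$ is a linear order, and for some $n$ it embeds into $W_i$ for every $i$ serving~$n$.
\end{center}
It is $\Sigma^1_1(x\oplus Z)$ and holds only of indices of well-orders. So it fails for some well-order~$W_j$. Then each~$n$ is served by an~$i$ such that $W_j$ does not embed into~$W_i$. By comparability $W_i$ is isomorphic to an initial segment of~$W_j$. Thus $j$ serves every~$n$.

Lengthen $W_j$ so that $b$ occurs in its run, and then add a last element~$w$. By (B), $H_w$ computes a choice sequence for $(e,H)$. But $H_w\in M(P)$, and this contradicts $(b,e)$ being a defect of~$P$.
\end{proof}

Together with Lemma~\ref{lem:D}, this completes the proof of Theorem~\ref{thm:main}(iii).

\section{Higher classes}

The class $\cS$ is closed under substituting $\cS$-definable sets for set variables. By induction on $\psi\in\cS$, the system $\PCA$ proves that $\{\bar m:\psi(\bar m)\}$ exists, and that ``$Y=\{\bar m:\psi(\bar m)\}$'' is equivalent to a $\Sigma^1_2$ formula. At the well-foundedness step, we quantify existentially over the sequence of relations and use $\Sigma^1_1$-choice. In particular, formulas of~$\cS$ are provably $\Delta^1_2$.

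\begin{definition}\label{def:ID}
Let $\theta(k,X)\in\cS$, possibly with parameters, and let $\Phi(X)=X\cup\{k:\theta(k,X)\}$. A \emph{chain} for~$\Phi$ is a countable family of sets, well-ordered by inclusion, each member~$C$ of which satisfies $C=\Phi(C^-)\ne C^-$. Here $C^-$ is the union of the smaller members. The elements of $C\setminus C^-$ are said to \emph{enter at}~$C$.

The scheme $\ID(\cS)$ says that each such~$\Phi$ has a chain, possibly empty, whose union is a fixed point of~$\Phi$.
\end{definition}

By comparability and transfinite induction, of any two chains one is an initial segment of the other. So the set at which a number enters does not depend on the chain.

\begin{theorem}[$\RCA$]\label{thm:ID}
$\CL(\cS)$ is equivalent to $\PCA+\ID(\cS)$.
\end{theorem}

\begin{proof}
To prove Cousin's lemma we follow Borel's transfinite argument \cite{Borel}. Let $\vphi$ be an $\cS$-gauge. If a set~$X$ of strings does not cover $2^\w$, let $y_X$ be the leftmost uncovered point. It is uniformly arithmetical in~$X$. Let $\Phi$ add to such an~$X$ all strings $y_X\rest(k+1)$ with $\vphi(y_X,k)$, and let $\Phi(X)=X$ when $X$ covers.

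Take a chain whose union is a fixed point. The union covers $2^\w$, and so a finite subset of it does. A string entering at~$C$ is an allowed ball with centre $y_{C^-}$. These centres are arithmetical in the chain, so we obtain a fine cover.

\smallskip

Conversely, assume $\CL(\cS)$. We have $\PCA$ by Lemma~\ref{lem:toATR} and Theorem~\ref{thm:union}. Suppose that $\ID(\cS)$ fails for~$\Phi$. Given~$x$, call $a$ \emph{sound} if the sets $x^{[b]}$ for $b\in x^{[a]}$ form a chain with union $x^{[a]}$, in which each $b\in x^{[a]}$ enters at $x^{[b]}$. This is an $\cS$-property of $x$ and~$a$. Let $I_x$ be the union of the columns $x^{[a]}$ with $a$ sound.

Since chains are comparable, the sets $x^{[b]}$ for $b\in I_x$ form a chain with union~$I_x$, in which each~$b$ enters at $x^{[b]}$. By assumption $\Phi(I_x)\ne I_x$, so $\Phi(I_x)$ extends this chain. Let $\eps(x,\seq{a,k})$ say
\[
a\in\Phi(I_x)\setminus I_x\quad\text{and}\quad x(\seq{a,k})\ne\Phi(I_x)(k).
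\]
This formula is in~$\cS$. It is coherent, because $\Phi(I_x)$ is the set at which $a$ enters. By Lemma~\ref{lem:coherent}, there is an~$x$ with $x^{[a]}=\Phi(I_x)$ for all $a\in\Phi(I_x)\setminus I_x$. Any such~$a$ is sound. So $\Phi(I_x)\subseteq I_x$, a contradiction.
\end{proof}

\begin{theorem}[$\RCA$]\label{thm:delta}
$\CL(\Delta^1_2)$, $\CL(\Sigma^1_2)$ and $\PPCA$ are equivalent.
\end{theorem}

\begin{proof}
Assume $\PPCA$, and let $\vphi$ be a $\Sigma^1_2$-gauge. The set $\{x\rest(k+1):\vphi(x,k)\}$ exists and covers $2^\w$. So a finite subset covers, and $\SAC$ supplies the centres.

Now assume $\CL(\Delta^1_2)$. By Theorem~\ref{thm:union} we have $\PCA$, and hence Kond\^o's theorem. Let $(\exists Y)\,\psi(x,k,Y)$ be a gauge, with $\psi$ in $\Pi^1_1$. Uniformising the pair $(k,Y)$ as a function of~$x$ gives a $\Sigma^1_2$-gauge which implies the given one and allows exactly one~$k$ at each point. The new gauge is $\Delta^1_2$, since it fails at~$k$ exactly when it holds at some $k'\ne k$. So $\CL(\Sigma^1_2)$ holds.

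Finally, by Kond\^o's theorem any $\Sigma^1_2$ formula $A(m)$ can be written as $(\exists Y)\,\psi(m,Y)$, where $\psi$ is $\Pi^1_1$ and has at most one solution $Y\in2^\w$ for each~$m$. The $\Sigma^1_2$ formula
\[
\eps(x,\seq{m,k})\iff(\exists Y)\,\big(\psi(m,Y)\wedge Y(k)\ne x(\seq{m,k})\big)
\]
is coherent. For the $x$ given by Lemma~\ref{lem:coherent}, $A(m)$ is equivalent to $\psi(m,x^{[m]})$. So $A$ defines a set, by $\PCA$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Its last two levels are distinct.

\begin{proposition}\label{prop:strict}
$\SAC+\ID(\cS)$ is strictly weaker than $\PPCA$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:ID} we may replace $\ID(\cS)$ by $\CL(\cS)$, which follows from $\PPCA$ by Theorem~\ref{thm:delta}. An instance of $\CL(\cS)$ on Cantor space says that, for all parameters, there is either a point with no allowed radius or a fine cover. Over $\PCA$ both alternatives are $\Sigma^1_2$, so the instance is $\Pi^1_3$.

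Suppose that $\SAC+\CL(\cS)$ proves the finitely axiomatisable theory $\PPCA$. Then so does a theory~$T$ consisting of $\SAC$ and finitely many of these $\Pi^1_3$ sentences. Reasoning in~$T$, take a countable coded $\beta_2$-model. It satisfies every true $\Pi^1_3$ sentence. It also satisfies $\SAC$: for a $\Pi^1_1$ matrix, the hypothesis of choice passes up to the universe, and the $\Sigma^1_2$ conclusion passes back down. So $T$ proves its own consistency. As $T$ is true, this contradicts G\"odel's theorem.
\end{proof}

\section{Arbitrary gauges}

Kohlenbach's base theory \cite{Koh} is an extensional theory of functionals of all finite types. It has combinators, primitive recursion with number values, and quantifier-free induction. It also has $\QFAC^{1,0}$, quantifier-free choice of a number for each function. The system $\PCAo$ adds the Suslin functional, which decides $\Sigma^1_1$ formulas, and $\QFAC^{0,1}$ is quantifier-free choice of a function for each number. The principle $\HBU$ says that for every $\delta\colon[0,1]\to\R^+$ there are finitely many points~$x_i$ with $[0,1]\subseteq\bigcup_iB(x_i,\delta(x_i))$.

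We prove conservation by expanding second-order models, as Hunter did \cite{Hunter}. In place of his term models we adapt the function spaces of quasi-Borel spaces \cite{HKSY}.

\begin{lemma}\label{lem:model}
Every model $\cM$ of $\PCA+\CL(\cS)$ is the second-order part of a model of $\PCAo+\HBU$. If $\cM$ satisfies $\SAC$, the latter model satisfies $\QFAC^{0,1}$.
\end{lemma}

\begin{proof}
Let $N$ be the numbers of~$\cM$, and $F$ its functions from $N$ to~$N$. Call a map $f\colon F\to N$ \emph{tame} if ``$f(u)=n$'' is defined in~$\cM$ by a formula of~$\cS$ with parameters. Call $r\colon F\to F$ tame if ``$r(u)(m)=n$'' is so defined. Tame maps are closed under composition and pairing, and include the arithmetical maps.

For each type~$\rho$ we define a domain $D_\rho$, and a collection of maps $F\to D_\rho$ called \emph{plots}. Let $D_0=N$, with the tame maps as plots. Let $D_{\rho\to\tau}$ consist of the functions $D_\rho\to D_\tau$ whose composition with any plot is a plot. A map $p\colon F\to D_{\rho\to\tau}$ is a plot if
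\[
u\mapsto p(r(u))(q(u))
\]
is a plot for every tame $r\colon F\to F$ and every plot $q\colon F\to D_\rho$. By induction on types, constant maps are plots, and plots are closed under precomposition with tame maps.

Suppose that $g\colon D_{\rho_1}\times\dots\times D_{\rho_n}\to D_\tau$ sends tuples of plots to plots. By the two closure properties, currying the last argument gives a function into $D_{\rho_n\to\tau}$ with the same property. So $g$, fully curried, is an element of the structure. Application sends plots to plots, as we see by taking $r$ to be the identity. Hence the structure contains the combinators. It is extensional, since its elements are actual functions.

Take $q(u)=u(0)$, and let $r$ delete the first entry of~$u$. Using comprehension for~$\cS$, we see that $D_1=F$ and that the plots into~$D_1$ are exactly the tame maps. The same argument identifies $D_{0\to0\to0}$ with the binary functions of~$\cM$, and its plots with the tame maps into them. It follows that $D_2$ and $D_{1\to1}$ consist of the tame maps. So the Suslin functional is in~$D_2$. Primitive recursion is arithmetical in its arguments, so it sends plots to plots, and the recursor is in the structure.

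Every term sends plots to plots. Therefore a quantifier-free formula $A(x^1,n^0)$, with parameters of any type, is equivalent in~$\cM$ to a formula of~$\cS$. Quantifier-free induction follows from comprehension for~$\cS$. If $(\forall x)(\exists n)A$, then the least such~$n$ is a tame function of~$x$, which gives $\QFAC^{1,0}$. Since formulas of~$\cS$ are $\Sigma^1_2$, $\SAC$ gives $\QFAC^{0,1}$.

Finally, any $\delta\colon[0,1]\to\R^+$ in the structure is tame. So ``$2^{-k}<\delta(x)$'' is an $\cS$-gauge, and a fine cover for it witnesses $\HBU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
In $\PCAo$, each formula of~$\cS$ has a characteristic functional, by induction on the formula. Given an $\cS$-gauge~$\vphi$ on $[0,1]$, let $k(x)$ be the least~$k$ with $\vphi(x,k)$, and apply $\HBU$ to $\delta(x)=2^{-k(x)}$. The resulting pairs $(x_i,k(x_i))$ form a fine cover. So $\PCAo+\HBU$ proves $\CL(\cS)$, and hence $\PCA+\ID(\cS)$ by Theorem~\ref{thm:ID}. The Suslin functional makes $\Pi^1_1$ formulas quantifier-free, so adding $\QFAC^{0,1}$ yields $\SAC$.

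By Theorem~\ref{thm:ID}, Lemma~\ref{lem:model} and the completeness theorem, neither higher-order system has any further second-order consequences. The last assertion is Proposition~\ref{prop:strict}.
\end{proof}

\end{document}
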